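\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\avg}[1]{\overline{#1}}
\newcommand{\nor}{\vec{N}}
\newcommand{\tang}{\vec{T}}

\begin{document}

\title[Distance comparison by a stationary barrier]{A stationary barrier for curve shortening flow and a short proof of the Andrews--Bryan distance comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chord-arc estimate of Andrews and Bryan for embedded curves under normalized curve shortening flow is shown to follow from an inequality for the un-normalized flow in which time does not appear. The proof needs no topological argument to restrict the tangents at a critical chord, and no parabolic equation for the barrier. It gives a slightly stronger estimate, from which the curvature bound and Grayson's theorem follow as before.
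\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A closed plane curve evolves by curve shortening when its velocity equals its curvature vector. Thus, starting from a smooth immersion $\tilde F_0:S^1\to\RR^2$, one solves
\begin{equation}\label{eq:csf}
\frac{\partial\tilde F}{\partial\tau}=\frac{\partial^2\tilde F}{\partial s^2}=-k\nor,\qquad \tilde F(\cdot,0)=\tilde F_0,
\end{equation}
where $s$ is arc length, $k$ is the curvature and $\nor$ is the unit normal, taken outward for embedded curves. The solution exists on a maximal interval $[0,\tilde T)$, its curvature is unbounded as $\tau\to\tilde T$, and its length element satisfies $\partial_\tau(ds)=-k^2\,ds$; see \cite{GH}.

Gage and Hamilton \cite{GH} showed that convex curves shrink to round points, and Grayson \cite{Gr} extended this to all embedded curves. Later proofs by Hamilton \cite{Ha} and Huisken \cite{Hu} combine an isoperimetric estimate with an analysis of singularities. Huisken compares the length $d$ of a chord spanning an arc of length $\ell$ with the corresponding chord of a round circle of the same total length $2\pi R$, namely
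\begin{equation}\label{eq:delta}
\delta=2R\sin\frac{\ell}{2R},
\end{equation}
and shows that $\inf d/\delta$ does not decrease. Andrews and Bryan \cite{AB} found a lower bound for $d$ that is sharp enough to control the curvature, so that no analysis of singularities is needed. Their proof, and its later versions in \cite[Chapter 3]{ACGL} and, on the sphere, \cite{BLZ}, use a time-dependent barrier which has to be checked to solve a nonlinear parabolic equation. They also have to exclude equal tangents at the ends of a critical chord. This is done by using Jordan separation to find a third point of the curve on the chord, and then the symmetry and strict concavity of the barrier to find a worse chord (see also \cite[Lemma 3.13]{ACGL} and \cite{LZ}).

The aim of this paper is to prove the theorem of Andrews and Bryan without these steps. We show that for each constant $a>0$ the un-normalized flow \eqref{eq:csf} preserves the inequality
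\[
d\geq\frac2a\arctan\frac{a\delta}{2}.
\]
Since $\delta$ decreases along the flow and the barrier is a fixed increasing function of $\delta$, equal tangents give an immediate contradiction. In the remaining case all that is needed is a one-line identity for the derivatives of $\arctan$. The exponential improvement in \cite{AB} then comes from rescaling alone.

The two-point computation we use, including the two variations of the chord and the use of the Cauchy--Schwarz inequality, is Huisken's \cite{Hu} (see also \cite[Section 2]{Br}). The arctangent profile is due to Andrews and Bryan, who also suggest $\sin(\ell/2)$ as a variable, and our inequality \eqref{eq:trig} is a form of their convexity estimate for $\arccos^2$. The identity \eqref{eq:ode} appears in \cite{BLZ}, following \cite{ACGL}, as does the device of multiplying the barrier by a constant less than one. Our contribution is the stationary form of the estimate and the shorter proof that it allows. Sections \ref{sec:curv} and \ref{sec:conv} recall the consequences, essentially as in \cite{AB}.

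To state the theorem we need the normalized flow. Let $2\pi R$ be the length of $\tilde F(\cdot,\tau)$, and scale so that $R=1$ initially. Then $F=\tilde F/R$ has length $2\pi$, and in the time variable $t=\int_0^\tau R^{-2}\,d\tau'\in[0,T)$ it satisfies
\begin{equation}\label{eq:ncsf}
\frac{\partial F}{\partial t}=\avg{k^2}\,F-k\nor,\qquad \avg{k^2}=\frac1{2\pi}\int k^2\,ds,
\end{equation}
with $k$ and $s$ now computed on $F$. Conversely, each solution of \eqref{eq:ncsf} of length $2\pi$ gives a solution $\tilde F=RF$ of \eqref{eq:csf}, with $R=\exp(-\int_0^t\avg{k^2}\,dt')$ and $\tau=\int_0^tR^2\,dt'$. An embedded closed curve has $\int k\,ds=2\pi$, so $\avg{k^2}\geq1$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:R}
\frac{dR}{d\tau}=-\frac{\avg{k^2}}{R}\leq-\frac1R\qquad\text{and}\qquad R\leq\E^{-t},
\end{equation}
and the first inequality is strict unless the curve is a round circle.

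\section{Distance comparison for embedded curves}
\label{sec:dist}

For two points $p,q$ of a closed curve, $d$ denotes the length of the chord and $\ell$ the length of the shorter arc joining them, and $\delta$ is given by \eqref{eq:delta}. Using the longer arc would give the same $\delta$, so $\delta$ is smooth where $p\neq q$. The theorem to be proved is the following.

\begin{theorem}[Andrews--Bryan \cite{AB}]\label{thm:main}
Suppose that $F:S^1\times[0,T)\to\RR^2$ is a smooth solution of \eqref{eq:ncsf} by embedded curves of length $2\pi$, and put $f(x,t)=2\E^t\arctan\left(\E^{-t}\sin(x/2)\right)$. Then for some $\bar t\in\RR$,
\begin{equation}\label{eq:main}
d(p,q,t)\geq f\left(\ell(p,q,t),t-\bar t\right)\qquad\text{for all }p,q\in S^1,\ t\in[0,T).
\end{equation}
One may take any $\bar t$ for which this holds at $t=0$.
\end{theorem}

For $a>0$ and $x\geq0$ let
\[
\phi_a(x)=\frac2a\arctan\frac{ax}{2}=\int_0^x\frac{dy}{1+a^2y^2/4},
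\]
so that $f(x,t)=\phi_{\E^{-t}}(2\sin(x/2))$. The function $\phi=\phi_a$ decreases as $a$ increases, and satisfies $0<\phi'\leq1$ and
\begin{equation}\label{eq:ode}
x\phi''=-\frac{a^2x^2/2}{(1+a^2x^2/4)^2}=-2\phi'(1-\phi').
\end{equation}
We first choose $a$ to suit the initial curve.

\begin{lemma}\label{lem:initial}
Every smooth embedded closed curve satisfies $d\geq\phi_a(\delta)$ for some $a>0$.
\end{lemma}

\begin{proof}
Let $K=\max|k|$, and parametrize the arc by $s\in[-\ell/2,\ell/2]$. The unit tangent satisfies $\langle\tang(s),\tang(0)\rangle=1-\frac12|\tang(s)-\tang(0)|^2\geq1-\frac12K^2s^2$, and integration gives
\begin{equation}\label{eq:short}
\ell-\frac{K^2\ell^3}{24}\leq d\leq\ell.
\end{equation}
So $\ell/d\to1$ at the diagonal, and by embeddedness and compactness $\ell\leq Cd$ for some $C$. Take $a^2=K^2C^3/2$. If $ad\geq\pi$ then certainly $d>\phi_a(\delta)$. Otherwise
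\[
\delta\leq\ell\leq d+\frac{a^2d^3}{12}\leq\frac2a\tan\frac{ad}{2}=\phi_a^{-1}(d).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:static}
Let $\tilde F$ be a smooth solution of \eqref{eq:csf} by embedded closed curves, and let $a>0$. If $d\geq\phi_a(\delta)$ holds on $\tilde F(\cdot,0)$, then it holds on $\tilde F(\cdot,\tau)$ for every $\tau\in[0,\tilde T)$.
\end{proposition}

\begin{proof}
All quantities in this proof are computed on $\tilde F$, and $\phi=\phi_a$. By \eqref{eq:short}, the ratio $d/\phi(\delta)$ extends continuously to $S^1\times S^1\times[0,\tilde T)$, with value $1$ on the diagonal. If the claim fails at a time $\tau_1$, the minimum $m$ of this ratio over $0\leq\tau\leq\tau_1$ therefore lies in $(0,1)$, and is attained at some $(p,q,\tau_0)$ with $p\neq q$ and $\tau_0>0$. The function
\[
Z=d-m\phi(\delta)
\]
is non-negative for $\tau\leq\tau_0$ and vanishes at $(p,q,\tau_0)$. At this point, where we work from now on, $Z_\tau\leq0$, the spatial gradient of $Z$ is zero, and its spatial Hessian is non-negative.

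Parametrize by arc length at time $\tau_0$, so that the positively oriented arc from $p$ to $q$ is a shortest one, and put $\alpha=\ell/(2R)\in(0,\pi/2]$. Differentiating \eqref{eq:delta} gives $\delta_\tau=2R_\tau(\sin\alpha-\alpha\cos\alpha)+\ell_\tau\cos\alpha$, where $\sin\alpha>\alpha\cos\alpha$. The curve is not a round circle, because $d<\phi(\delta)\leq\delta$. So \eqref{eq:R} gives $R_\tau<-1/R$, and
\begin{equation}\label{eq:deltat}
\delta_\tau<-\frac2R(\sin\alpha-\alpha\cos\alpha)-\cos\alpha\int_p^qk^2\,ds<0.
\end{equation}

Let $V=\tilde F(q)-\tilde F(p)$ and $w=V/d$. The equations $Z_p=Z_q=0$ say that
\begin{equation}\label{eq:first}
\langle w,\tang_p\rangle=\langle w,\tang_q\rangle=m\phi'\cos\alpha=:\cos\theta,\qquad\text{where }\alpha\leq\theta\leq\pi/2.
\end{equation}
Since we are in the plane, the components of $\tang_p$ and $\tang_q$ orthogonal to $w$ are therefore equal or opposite. Set $X=\partial_q+\partial_p$ if they are equal, and $X=\partial_q-\partial_p$ otherwise. In both cases $XV$ is parallel to $w$, and $X^2V=\tilde F_{ss}(q)-\tilde F_{ss}(p)=V_\tau$. Thus
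\[
X^2d=\ip{w}{X^2V}+\frac{|XV|^2-\ip{w}{XV}^2}{d}=\ip{w}{V_\tau}=d_\tau,
\]
and $d$ drops out of the inequality $Z_\tau-X^2Z\leq0$, leaving
\begin{equation}\label{eq:key}
\phi'\cdot(X^2\delta-\delta_\tau)+\phi''\cdot(X\delta)^2\leq0.
\end{equation}

If $X=\partial_q+\partial_p$, then $\delta$ is constant along $X$. So \eqref{eq:key} says that $\delta_\tau\geq0$, contrary to \eqref{eq:deltat}.

If $X=\partial_q-\partial_p$, then $X\delta=2\cos\alpha$ and $X^2\delta=-(2/R)\sin\alpha$. The angle between $\tang_p$ and $\tang_q$ is $2\theta$, so $\int_p^qk^2\,ds\geq4\theta^2/\ell$ by the Cauchy--Schwarz inequality. Also, since $u/\sin u$ increases on $(0,\pi/2]$ and $\alpha/\sin\alpha=\ell/\delta$,
\begin{equation}\label{eq:trig}
\theta^2-\alpha^2=2\int_\alpha^\theta u\,du\geq\frac{2\ell}{\delta}\int_\alpha^\theta\sin u\,du=\frac{2\ell}{\delta}(1-m\phi')\cos\alpha.
\end{equation}
Using \eqref{eq:deltat} with $2\alpha/R=4\alpha^2/\ell$, and then \eqref{eq:trig} with $m<1$, we get
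\[
X^2\delta-\delta_\tau>\frac{4\cos\alpha}{\ell}(\theta^2-\alpha^2)\geq\frac{8\cos^2\alpha}{\delta}(1-\phi').
\]
The left side of \eqref{eq:key} is therefore strictly greater than
\[
\frac{4\cos^2\alpha}{\delta}\bigl(2\phi'(1-\phi')+\delta\phi''\bigr),
\]
which is zero by \eqref{eq:ode}. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $a=\E^{\bar t}$, inequality \eqref{eq:main} at $t=0$ reads $d\geq\phi_a(\delta)$, and Lemma \ref{lem:initial} provides such an $a$. Apply Proposition \ref{prop:static} to $\tilde F=RF$. In terms of the chord and arc lengths of $F$, it says that $Rd\geq\phi_a(2R\sin(\ell/2))$. Since $\phi_a(Rx)=R\phi_{aR}(x)$ and $R\leq\E^{-t}$, we conclude that
\begin{equation}\label{eq:strong}
d\geq\phi_{aR}\bigl(2\sin(\ell/2)\bigr)\geq\phi_{a\E^{-t}}\bigl(2\sin(\ell/2)\bigr)=f(\ell,t-\bar t).\qedhere
\end{equation}
\end{proof}

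\begin{remark}
The proof explains the arctangent: the $\phi_a$ are exactly the solutions of \eqref{eq:ode} with $\phi(0)=0$ and $0<\phi'<1$ for $x>0$. It also shows that only the initial curve need be assumed embedded. At a first time of self-intersection, the inequality $d\geq\phi_a(\delta)$ would still hold by continuity, and would force $d>0$ for $p\neq q$.
\end{remark}

\section{Curvature bound and existence for all time}
\label{sec:curv}

From now on $F$ is the normalization of a maximal solution of \eqref{eq:csf} with embedded initial curve, $k$ is the curvature of $F$, and $a=\E^{\bar t}$ is as above.

\begin{theorem}\label{thm:curv}
For all $t\in[0,T)$ we have $k^2\leq1+2a^2R^2\leq1+2\E^{-2(t-\bar t)}$.
\end{theorem}

\begin{proof}
Consider short arcs with midpoint $p$. Since $\langle F_{sss},\tang\rangle=-k^2$, Taylor's theorem gives
\[
d=\ell-\frac{k(p)^2}{24}\ell^3+O(\ell^5),\qquad
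\phi_{aR}\bigl(2\sin(\ell/2)\bigr)=\ell-\frac{1+2a^2R^2}{24}\ell^3+O(\ell^5).
\]
Compare these using \eqref{eq:strong}, and let $\ell\to0$.
\end{proof}

\begin{corollary}\label{cor:LTE}
We have $T=\infty$, and $|\partial_s^nk|\leq C(n,a)$ for all $n\geq0$ and $t\geq1$.
\end{corollary}

\begin{proof}
Let $M=1+2a^2$, so that $k^2\leq M$. The curvature $k/R$ of $\tilde F$ is unbounded, while $R\geq\E^{-Mt}$. Hence $T=\infty$.

For the derivatives we use the standard smoothing estimate \cite{EH}: if a closed solution of \eqref{eq:csf} has curvature at most $K$ in absolute value on a time interval of length $\sigma$, then at the end of that interval the $n$th arc length derivative of its curvature is bounded in terms of $n$, $K$ and $\sigma$. Given $t\geq1$, rescale $\tilde F$ parabolically so that $R=1$ at normalized time $t-1$. During the normalized times $[t-1,t]$ we then have $\E^{-M}\leq R\leq1$, so the curvature is at most $\sqrt M\E^M$ and the elapsed un-normalized time is at least $\E^{-2M}$. The smoothing estimate now gives the claim.
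\end{proof}

\section{Exponential convergence to a circle}
\label{sec:conv}

Theorem \ref{thm:curv} implies $k-1\leq a^2\E^{-2t}$. As $\int(k-1)\,ds=0$, it follows that
\[
\int|k-1|\,ds=2\int(k-1)_+\,ds\leq4\pi a^2\E^{-2t}.
\]
The Fourier coefficients $c_j$ of $k-1$ with respect to arc length thus satisfy $c_0=0$ and $|c_j|\leq2a^2\E^{-2t}$. By Corollary \ref{cor:LTE} they also satisfy $|c_j|\leq C(N,a)|j|^{-N}$ for every $N$, when $t\geq1$ and $j\neq0$. Given $n$ and $\varepsilon\in(0,2)$, take the geometric mean of these two bounds with weights $1-\varepsilon/2$ and $\varepsilon/2$, choose $N\varepsilon/2\geq n+2$, and sum over $j$. This gives
\[
\|k-1\|_{C^n}\leq C(n,a,\varepsilon)\,\E^{-(2-\varepsilon)t}\qquad(t\geq1).
\]
Integrating the Frenet equations shows that the normalized curves, up to translation, converge smoothly and exponentially to the unit circle. Finally, after normalized time $t$ each point of $\tilde F$ travels a distance $\int_t^\infty|k|R\,dt'\leq\sqrt M\E^{-t}$, and the length $2\pi R$ tends to zero. So the curves $\tilde F(\cdot,\tau)$ shrink to a point and become round as they do so, which is Grayson's theorem.

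\end{document}
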